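\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\from}{\colon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\PP}{\mathcal{P}_{\text{pr}}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\comp}[1]{{#1}^{\text{c}}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Baire measurable realizations of congruences]{Baire measurable
realizations of systems of congruences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An abstract system of congruences can be realized on the $2$-sphere, with
rotations and nonmeager Baire measurable pieces, exactly when it is
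non-complementing and non-expanding. We give a short self-contained proof of
this theorem of Dougherty and of Conley, Marks, and Unger. We encode
realizations as labelings of a bipartite graph, and show that a mixing
property of these labelings survives when we fix the labels on a sparse set.
No decomposition of the graph into paths or nested finite sets is needed. The
proof also applies to free Borel actions of nonabelian free groups.
\end{abstract}

\maketitle

\section{Introduction}

Paradoxical decompositions of the sphere cannot have Lebesgue measurable
pieces, but Dougherty and Foreman \cite{DF} showed that they can have Baire
measurable pieces. One may then ask which patterns of congruences can hold
among the pieces of a Baire measurable partition of the sphere. The answer is
known, and the purpose of this paper is to give a simpler proof of it.

We use the terminology of \cite{CMU} and \cite{W}. Let $n \geq 1$, and write
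$\PP(n)$ for the family of nonempty proper subsets of $n = \{0, \ldots,
n-1\}$. An equivalence relation $E$ on $\PP(n)$ is an \define{abstract system
of congruences} on $n$ if $U \E V$ implies $\comp{U} \E \comp{V}$. Given a
partition of a set $X$ into (possibly empty) pieces $A_0, \ldots, A_{n-1}$,
put $A_U = \bigcup_{i \in U} A_i$. The partition is a \define{realization} of
$E$ for a group action on $X$ if, whenever $U \E V$, some group element
carries $A_U$ onto $A_V$. We call $E$ \define{non-complementing} if $U \E
\comp{U}$ never holds, and \define{non-expanding} if there is no chain
\begin{equation}\label{eq:chain}
V_0 \E W_0 \subseteq V_1 \E W_1 \subseteq \cdots \subseteq V_k \E W_k
\subsetneq V_0
\end{equation}
in $\PP(n)$ with $k \geq 0$.

\begin{thm}[{\cite{Do}, \cite[Theorem 1.2]{CMU}}]\label{thm:sphere}
Let $E$ be an abstract system of congruences. The action of $\SO_3$ on the
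sphere $S^2$ has a realization of $E$ whose pieces are all Baire measurable
and nonmeager if and only if $E$ is non-complementing and non-expanding.
\end{thm}

For example, if $n \geq 3$, then the sphere can be divided into $n$ congruent
Baire measurable pieces. We also recover the version of the theorem for free
Borel actions that is noted in \cite{CMU}.

\begin{thm}\label{thm:free}
Suppose $E$ is non-complementing and non-expanding, and $m \geq 2$. Then every
free Borel action of the free group $\F_m$ on a Polish space $X$ has a
realization of $E$ with Baire measurable pieces. If $X$ is nonempty and
perfect, then all the pieces can be made nonmeager.
\end{thm}

The characterization goes back to Dougherty \cite{Do}, whose names for the two
conditions are \emph{weak} and \emph{consistent}. He builds open sets in
stages, keeping the components of a graph of ``active links'' finite. Conley,
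Marks, and Unger \cite{CMU} show that labels can be interpolated along long
paths. They then decompose a comeager part of the graph of the action into
long paths, by way of a multiscale decomposition into ``spindly'' trees. For
local problems on regular trees, Bernshteyn showed that a similar
interpolation property, called fullness, yields Baire measurable solutions
(see \cite{BCG}). That proof uses a toast, which is an exhaustion of the graph
by well-separated nested finite sets.

Our main tool, Lemma~\ref{lem:pin}, makes these auxiliary structures
unnecessary. We keep at each vertex a list of the labels still allowed there,
and we take the interpolation property itself as the induction hypothesis. If
labels from the lists can be interpolated along paths of length $R$, then
fixing a label changes the lists only within distance $R$. So if we fix the
labels on a sparse set, every path of length $5R$ still contains an unchanged
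path of length $R$, and we can interpolate there.

The other simplification is the choice of graph. Both \cite{Do} and \cite{CMU}
attach one group element to each congruence in a minimal generating set for
$E$, and must then reason about this minimality. We attach a group element to
each \emph{set}, and express all the unions in one $E$-class as translates of
a single auxiliary set. Forcing along a path then always produces strict
inclusions (Lemma~\ref{lem:mix}). The same graph gives a proof in a few lines
of the theorem of Robinson and Dekker that handles the fixed points of the
rotations (Lemma~\ref{lem:arbitrary}).

Several ingredients come from earlier work. Propagating restrictions outward
from a chosen point is the method of \cite{DF} and \cite{Do}, and the
condition we put on lists is known in constraint satisfaction as arc
consistency \cite{Mac}. Making choices on ever sparser sets, while preserving
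a quantitative solvability condition, is the scheme of Marks and Unger
\cite{MU}. The pigeonhole argument in Lemma~\ref{lem:mix} is a shortened form
of those in \cite[Theorem 2.1]{Do} and \cite[Lemma 3.6]{CMU}, and a single
auxiliary set appears in \cite[Corollary 2.2]{Do}. The necessity of the two
conditions is proved essentially as in \cite{CMU}. We do not assume any result
from these papers.

\section{Preliminaries}

We use the axiom of choice, the basic facts about Baire category in
\cite[Section 8]{K}, and the fact that $\SO_3$ contains a copy of $\F_2$
\cite[Theorem 2.1]{W}, and hence a free group of every finite rank.

Our graphs may have parallel edges, and two parallel edges count as a cycle.
Paths are simple. We write $d$ for the graph distance, which is infinite
between different connected components. A set of vertices is
\define{$R$-independent} if any two of its elements are at distance greater
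than $R$.

Until the proof of Theorem~\ref{thm:sphere}, fix a non-complementing abstract
system of congruences $E$ on $n$. Complementation permutes the $E$-classes and
fixes none of them. Choose one class from each complementary pair. Let $\cK$
be the set of chosen classes, and let $\cS \subseteq \PP(n)$ be their union.
Write $[U]$ for the class of $U$, and put $U^1 = U$ and $U^0 = \comp{U}$.
Since $\cS$ contains exactly one set from each complementary pair,
\begin{equation}\label{eq:distinct}
\text{if $U, V \in \cS$ are distinct, then $U^b \neq V^{b'}$ for all $b, b'
\in \{0,1\}$.}
\end{equation}
Let $\Gamma$ be the free group with one generator $\rho_U$ for each $U \in
\cS$.

\begin{defn}
Suppose $a \from \Gamma \actson X$ is an action. The bipartite graph $G(a)$
has as its vertices the \define{points} $x \in X$ and the \define{switches}
$(K,y) \in \cK \times X$. For each $x \in X$ and $U \in \cS$ it has an edge of
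\define{type} $U$ joining $x$ to $([U], \rho_U \cdot x)$.

The \define{labels} of a point are the elements of $n$, and the labels of a
switch are $0$ and $1$. Across an edge of type $U$, the label $i$ of the point
and the label $b$ of the switch are \define{compatible} if $i \in U^b$. A
\define{labeling} of a subgraph gives each of its vertices a label so that the
labels are compatible across each of its edges.
\end{defn}

Note that the edges at any one vertex have distinct types, and that the types
of the edges at a switch are $E$-equivalent.

\begin{lemma}\label{lem:realize}
If $c$ is a labeling of $G(a)$, then the sets $A_i = \{x \in X \colon c(x) =
i\}$ form a realization of $E$.
\end{lemma}
\begin{proof}
For $U \in \cS$, compatibility says that $\rho_U \cdot A_U = \{y \in X \colon
c([U],y) = 1\}$. This set depends only on $[U]$. So if $U \E V$ are in $\cS$,
then $\rho_V^{-1}\rho_U$ carries $A_U$ onto $A_V$, and hence also
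$A_{\comp{U}}$ onto $A_{\comp{V}}$. Every pair in $E$ has one of these two
forms.
\end{proof}

\begin{defn}
A \define{list system} $L$ assigns to each vertex $v$ a nonempty set $L(v)$ of
its labels, so that whenever an edge joins $u$ to $v$ (in either order), every
label in $L(u)$ is compatible across it with some label in $L(v)$. An
\define{$L$-labeling} is a labeling that takes the label of each vertex $v$
from $L(v)$.
\end{defn}

Allowing all labels at all vertices gives the \define{full} list system. It is
a list system because $U^0$ and $U^1$ are nonempty and cover $n$.

If $L$ is a list system, then every acyclic component of $G(a)$ has an
$L$-labeling. Indeed, we can label one vertex and then work outward, since
each new vertex is constrained only by the edge leading back toward the start.
Likewise, in a component with exactly one cycle, any $L$-labeling of the cycle
extends to the component. We refer to this as \define{labeling outward}.

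The last assertion of the next lemma is a form of the theorem of Robinson
\cite{R} and Dekker; see \cite[Chapter 4]{W}.

\begin{lemma}\label{lem:arbitrary}
Suppose $a \from \Gamma \actson X$ is an action. If $a$ is free, then $G(a)$
is acyclic. If every stabilizer of $a$ is abelian, then $G(a)$ has a labeling.
\end{lemma}
\begin{proof}
Crossing an edge of type $U$ applies $\rho_U$ or $\rho_U^{-1}$ to the
$X$-coordinate of a vertex. The edges at a vertex have distinct types, so a
walk without backtracking spells a reduced word. Hence the fundamental group
of each component embeds in a stabilizer. If $a$ is free, every component is
therefore a tree. If the stabilizers are abelian, every component has at most
one cycle, since otherwise its fundamental group would be a nonabelian free
group.

Since we can label outward, it remains to label a cycle $x_0, s_0, \ldots,
x_{m-1}, s_{m-1}$, where the $x_j$ are points, the $s_j$ are switches, and
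indices are taken modulo $m$. Let $U_j \neq V_j$ be the types of the edges of
the cycle that join $x_j$ to $s_{j-1}$ and to $s_j$, respectively. There is a
$b_j \in \{0,1\}$ such that $V_j^{b_j}$ meets both $U_j^0$ and $U_j^1$.
Otherwise the partition $\{V_j^0, V_j^1\}$ of $n$ would refine $\{U_j^0,
U_j^1\}$, and so be equal to it, contrary to \eqref{eq:distinct}. Label each
$s_j$ with $b_j$, and each $x_j$ with an element of $U_j^{b_{j-1}} \cap
V_j^{b_j}$.
\end{proof}

\section{Baire measurable realizations}

In the three lemmas of this section $a \from \Gamma \actson X$ is a free
action, so $G(a)$ is acyclic.

\begin{defn}
Let $R \geq 1$ be an integer. A list system $L$ is \define{$R$-mixing} if for
every path of length at least $R$, every choice of labels from the lists of
its two endpoints extends to an $L$-labeling of the path.
\end{defn}

Suppose $L$ is a list system, $y$ is a vertex, and $i \in L(y)$. We record the
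effect of giving $y$ the label $i$ by defining lists $L^{y,i}$ on the
component of $y$. Let $L^{y,i}(y) = \{i\}$. If $v \neq y$ and $u$ is the
neighbor of $v$ closer to $y$, let $L^{y,i}(v)$ consist of those labels in
$L(v)$ that are compatible with some label in $L^{y,i}(u)$. Since $L$ is a
list system, every label in $L^{y,i}(u)$ is in turn compatible with some label
in $L^{y,i}(v)$. So $L^{y,i}$ is a list system on this component. The elements
of $L^{y,i}(v)$ are the labels that $v$ receives in $L$-labelings of the path
from $y$ to $v$ that begin with $i$. Thus $L$ is $R$-mixing if and only if
$L^{y,i}(v) = L(v)$ whenever $i \in L(y)$ and $R \leq d(y,v) < \infty$.

We first show that mixing survives when we fix the labels on a sparse set.

\begin{lemma}\label{lem:pin}
Suppose $L$ is an $R$-mixing list system, $Y$ is a $5R$-independent set of
vertices, and $p(y) \in L(y)$ for each $y \in Y$. Define
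\[
L'(v) = \begin{cases}
L^{y,p(y)}(v) & \text{if $d(v,y) \leq R$ for some (necessarily unique) $y \in
Y$,}\\
L(v) & \text{otherwise.}
\end{cases}
\]
Then $L'$ is a $5R$-mixing list system. Moreover, $L'(v) \subseteq L(v)$ for
all $v$, and $L'(y) = \{p(y)\}$ for all $y \in Y$.
\end{lemma}
\begin{proof}
The last sentence is immediate. Call a vertex \define{far} if its distance
from $Y$ is at least $R$. Since $L$ is $R$-mixing, $L'$ agrees with $L$ at far
vertices. If an edge has an endpoint at distance less than $R$ from some $y
\in Y$, then $L'$ agrees with $L^{y,p(y)}$ at both endpoints. Every other edge
has two far endpoints. Hence $L'$ is a list system.

Let $v_0, \ldots, v_\ell$ be a path with $\ell \geq 5R$. We claim that it has
a subpath of length $R$ all of whose vertices are far. If $v_0, \ldots, v_R$
is not such a subpath, then $d(v_t,y) < R$ for some $t \leq R$ and $y \in Y$.
For $t + 2R \leq s \leq t + 3R$ we have $d(v_s,v_t) = s - t$ by acyclicity, so
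$R < d(v_s,y) < 4R$. As $Y$ is $5R$-independent, $v_s$ is also at distance
greater than $R$ from the other elements of $Y$. So $v_{t+2R}, \ldots,
v_{t+3R}$ is the required subpath.

Now suppose labels in $L'(v_0)$ and $L'(v_\ell)$ are given. Since $L'$ is a
list system, we can continue them along the path from both ends, until we have
labeled the two endpoints of the subpath. On the subpath $L' = L$, so we can
fill in the rest because $L$ is $R$-mixing.
\end{proof}

The next lemma is the only step of the construction that uses non-expansion.

\begin{lemma}\label{lem:mix}
If $E$ is non-expanding, then the full list system is $2^{n+1}$-mixing.
\end{lemma}
\begin{proof}
Let $L$ be the full list system, let $v_0, \ldots, v_\ell$ be a path with
$\ell \geq 2^{n+1}$, and let $i$ be a label of $v_0$. Put $M_t =
L^{v_0,i}(v_t)$, and suppose for a contradiction that $M_\ell \neq L(v_\ell)$.
If $M_t = L(v_t)$, then $M_{t+1} = L(v_{t+1})$. Hence $M_t \neq L(v_t)$ for
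every $t$. In particular, if $v_t$ is a switch, then $M_t$ has a single
element $b_t$.

Suppose $v_t$ is a point with $0 < t < \ell$. Let $U \neq V$ be the types of
the edges joining it to $v_{t-1}$ and to $v_{t+1}$, and put $W_t =
U^{b_{t-1}}$ and $V_t = V^{b_{t+1}}$. Then $M_t = W_t$. Every element of $M_t$
is compatible with $b_{t+1}$, so $W_t \subseteq V_t$, and the inclusion is
strict by \eqref{eq:distinct}. If $t + 2 < \ell$, then $V_t \E W_{t+2}$,
because the edges at the switch $v_{t+1}$ have $E$-equivalent types.

The interior of the path contains at least $2^n - 1$ points, while $\PP(n)$
has only $2^n - 2$ elements. So $W_s = W_t$ for two interior points with $s <
t$. But then
\[
V_s \E W_{s+2} \subseteq V_{s+2} \E \cdots \E W_t = W_s \subsetneq V_s
\]
is a chain of the form \eqref{eq:chain}.
\end{proof}

We now apply Lemma~\ref{lem:pin} once for each basic open set.

\begin{lemma}\label{lem:baire}
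Suppose $E$ is non-expanding, and $a$ is a free Borel action of $\Gamma$ on a
nonempty Polish space $X$. Then $G(a)$ has a labeling $c$ such that each set
$A_i = \{x \in X \colon c(x) = i\}$ is Baire measurable. If $X$ is perfect,
then $c$ can be chosen so that each $A_i$ is also nonmeager.
\end{lemma}
\begin{proof}
Let $O_0, O_1, \ldots$ be nonempty open sets forming a base for $X$. For a
fixed $R$, the sets
\[
\{x \in O_j \colon \gamma \cdot x \notin O_j \text{ for all $\gamma \neq 1$ of
word length at most $R$}\}
\]
are Borel and $R$-independent, and they cover $X$ because $a$ is free. Put
$R_k = 5^k \cdot 2^{n+1}$. By the Baire category theorem, for each $k$ there
is a nonmeager $5R_k$-independent Borel set $Y_k \subseteq O_k$. The Borel set
$D = \bigcup_k Y_k$ is nonmeager in every nonempty open set, so it is
comeager.

We recursively define Borel list systems $L_k$, where $L_k$ is $R_k$-mixing.
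Let $L_0$ be the full list system, which is $R_0$-mixing by
Lemma~\ref{lem:mix}. Given $L_k$, take a Borel function $p_k \from Y_k \to n$
with $p_k(y) \in L_k(y)$, for instance $p_k(y) = \min L_k(y)$. Let $L_{k+1}$
be the list system that Lemma~\ref{lem:pin} produces from $L_k$, $Y_k$, and
$p_k$. It is Borel, since $L_{k+1}(v)$ is determined by the restrictions of
$L_k$ and $p_k$ to the ball of radius $R_k$ around $v$, and finitely many
fixed group elements suffice to list this ball.

At each vertex the lists $L_k(v)$ are finite, nonempty, and decreasing, so
they are eventually constant. Hence $L_\infty(v) = \bigcap_k L_k(v)$ defines a
list system. By labeling outward in each component, we obtain an
$L_\infty$-labeling $c$ of $G(a)$. It agrees with $p_k$ on $Y_k$, so $A_i \cap
D = \bigcup_k p_k^{-1}(i)$ is Borel. As $D$ is comeager, $A_i$ is Baire
measurable.

Finally, suppose $X$ is perfect. The set $Y_0$ is comeager in some nonempty
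open set, and this open set contains $n$ disjoint nonempty open sets. Since
$L_0$ is full, we may choose $p_0$ to take the value $i$ on the part of $Y_0$
in the $i$th of them. Then every $A_i$ is nonmeager.
\end{proof}

Since $\F_m$ contains a copy of $\Gamma$ when $m \geq 2$,
Theorem~\ref{thm:free} follows from Lemmas~\ref{lem:realize} and
\ref{lem:baire}. It remains to treat the sphere.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose first that $A_0, \ldots, A_{n-1}$ is a realization of $E$ by nonmeager
Baire measurable subsets of $S^2$. Every rotation fixes a point, so no
rotation carries a set onto its complement. Thus $E$ is non-complementing.

Suppose there were a chain as in \eqref{eq:chain}. Composing the rotations
that witness its congruences gives a rotation $\gamma$ with $\gamma \cdot
A_{V_0} \subseteq A_{W_k} \subseteq A_{V_0}$. Fix $i \in V_0 \setminus W_k$.
For every $m \geq 1$, the set $\gamma^m \cdot A_i$ is contained in $A_{W_k}$,
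and so is disjoint from $A_i$. Let $O$ be a nonempty open set in which $A_i$
is comeager. The sets $\gamma^m \cdot O$ all have the same positive area, so
they are not pairwise disjoint, and hence $O \cap \gamma^m \cdot O \neq
\emptyset$ for some $m \geq 1$. The disjoint sets $A_i$ and $\gamma^m \cdot
A_i$ are both comeager in this nonempty open set, which is impossible. Thus
$E$ is non-expanding.

Conversely, suppose $E$ is non-complementing and non-expanding. Identify
$\Gamma$ with a subgroup of $\SO_3$, and let $a$ be its action on $S^2$. The
set $Z$ of points with nontrivial stabilizer is invariant, and it is countable
because a nontrivial rotation fixes only two points. So $X = S^2 \setminus Z$
is a dense $G_\delta$ set, and is a perfect Polish space on which $\Gamma$
acts freely. The graph $G(a)$ is the disjoint union of $G(a \restriction X)$
and $G(a \restriction Z)$. Label the first using Lemma~\ref{lem:baire}, with
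every piece nonmeager. Label the second using Lemma~\ref{lem:arbitrary}, which
applies because rotations about a common axis commute. By
Lemma~\ref{lem:realize}, the combined labeling gives a realization of $E$ on
$S^2$. Since $Z$ is countable, its pieces are Baire measurable and nonmeager
in $S^2$.
\end{proof}

\end{document}
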